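\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\N{\mathcal N}
\newcommand\A{\mathcal A}
\newcommand\E{\mathcal E}
\newcommand\RR{\mathcal R}
\newcommand\jp[1]{\langle #1\rangle}
\newcommand\Pac{P_{\mathrm{ac}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}

\title[Time decay with critically decaying potentials]{Time-Decay Estimates for Two-Dimensional Fourth-Order Schr\"odinger Operators with Critically Decaying Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

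\begin{abstract}
We study the $L^1\to L^\infty$ decay of $H^{\alpha/4}e^{-itH}\Pac(H)$, $-2<\alpha\le2$, for $H=\Delta^2+V$ on $\R^2$ with
\[
V(x)=a|x|^{-4}+o(|x|^{-4}),\qquad a\in\R .
\]
The constant $a$ need not be small, and resonances and embedded eigenvalues are allowed. We give a necessary and sufficient condition for the free rate $|t|^{-(2+\alpha)/4}$ in terms of the reproducing kernel of the zero-energy solutions. Outside an exceptional class, which is empty when $a\ne0$, the same kernel determines up to constants the maximal loss on every time interval $[0,T]$. In particular, the optimal decay exponent is $(2+\alpha-2\kappa)/4$, where $\kappa$ is the largest value of $(1-|s+1|)_+$ over the growth exponents $s$ of zero-energy solutions. An example shows that the exceptional class must be excluded.

If $|x|^2\log|x|\,V$ is integrable at infinity, there are only three possible rates, and we decide which one occurs. This trichotomy fails for $V=O(|x|^{-4}(\log|x|)^{-2})$.
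\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Introduction}
This paper concerns the equation $i\partial_tu=Hu$ on $\R^2$, where $H=\Delta^2+V$ and $V$ is real. We measure dispersion by the $L^1\to L^\infty$ norm of
\[
U_\alpha(t)=H^{\frac\alpha4}e^{-itH}\Pac(H),\qquad -2<\alpha\le2 .
\]
For $V=0$ one has
\begin{equation}\label{free}
\|U_\alpha(t)\|_{L^1\to L^\infty}\lesssim|t|^{-\gamma},\qquad t\ne0,\qquad \gamma:=\frac{2+\alpha}4,
\end{equation}
and the range of $\alpha$ cannot be enlarged; see \cite{BKS} and \cite[Proposition 3.1]{WY}.

For rapidly decaying $V$, Li, Soffer and Yao \cite{LSY} classified the obstructions at zero energy. They proved \eqref{free} with $\alpha=0$ when zero is regular or a resonance of the first kind. Wan and Yao \cite[Theorem 1.2]{WY} treated every threshold type. They obtained \eqref{free} for all $\alpha$ in the two cases just mentioned, sharp slower rates in the presence of a $d$-wave resonance, and the bound $|t|^{-\gamma}(\log(2+|t|))^2$ otherwise. They assume that $H$ has no positive eigenvalues and that $|V|\lesssim\jp x^{-\mu}$, with $\mu>11$, $14$ or $18$ according to the type. The first assumption can fail even for $V\in C_c^\infty$ \cite{FSWY}.

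Under hypotheses of the same kind, Chen, Cheng, Wan and Yao \cite{CCWY} studied the beam equation. Cheng, Soffer, Wu and Yao \cite{CSWY} proved $L^p$ bounds for the wave operators, which give decay estimates away from the endpoint $L^1\to L^\infty$. For $(-\Delta)^m+V$ in dimensions $2m<n<4m$, Erdo\u gan, Goldberg and Green \cite{EGG} reached a scaling-critical Kato class under spectral assumptions. For second-order operators with inverse-square potentials, see Wang \cite{Wa} and Fanelli, Felli, Fontelos and Primo \cite{FFFP}.

Our aim is to treat the critical decay $\mu=4$, where the potential scales like $\Delta^2$. The tail of $V$ is then no longer a small perturbation at low energy, and the five threshold types are replaced by a continuum. We show that a single formula nevertheless governs the decay.

\subsection{Some notations}
\begin{itemize}
\item We write $\jp x=1+|x|$, $B_\rho=\{|x|<\rho\}$ and $\A=\{\frac12<|x|<1\}$. Polar coordinates are $(r,\theta)$. The letter $R$ always denotes an integer power of $2$.
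\item We fix a radial $\chi\in C_c^\infty(B_1)$ with $0\le\chi\le1$ and $\chi=1$ near $\overline{B_{1/2}}$, and put $\eta=1-\chi$.
\item A solution is a continuous distributional solution. The $L^1$ norm of a measure is its total variation. Implicit constants may depend on $V$ and $\alpha$.
\item The spectral integral defines $U_\alpha(t)$ as a form on $C_c^\infty$. Its norm is taken to be $+\infty$ if this integral fails to converge absolutely for some test function.
\end{itemize}

\subsection{Main results}
Throughout, $V\in L^1_{\rm loc}(\R^2)$ is real and, for some $a\in\R$,
\begin{equation}\label{H}
\lim_{R\to\infty}R^2\int_{R<|x|<2R}\bigl|V(x)-a|x|^{-4}\bigr|\,dx=0 .
\end{equation}
In particular $V\in L^1$, and $H$ is defined by its quadratic form on the Sobolev space $H^2(\R^2)$. Put
\[
\N_\sigma=\{\phi:\ H\phi=0,\ |\phi|\lesssim\jp x^\sigma\},\qquad \N=\bigcap_{\sigma>0}\N_\sigma .
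\]
These spaces are finite-dimensional (Lemma \ref{fred}). Their images under $\phi\mapsto\phi(R\,\cdot)$ are denoted by $\N_\sigma^R$ and $\N^R$.

\begin{definition}
Let $\Pi_R(x,y)$ be the kernel of the orthogonal projection of $L^2(B_R)$ onto $\N|_{B_R}$. For $R\ge1$ and $|x|<R/2$ set
\[
m(R,x)=1+\int_{R/2<|y|<R}|\Pi_R(x,y)|\,dy ,
\]
and set $m(R,x)=1$ otherwise.
\end{definition}

\begin{definition}
We call $H$ \emph{exceptional} if $a=0$ and there are $c\in\R$ and $R_n\to\infty$ such that, in $L^2(B_1)$,
\[
\dist(\log|x|+c,\N^{R_n})\to0\qquad\text{and}\qquad\inf_n\dist(1,\N^{R_n})>0 .
\]
\end{definition}

For $T\ge1$ we compare the loss relative to the free rate,
\[
D_\alpha(T)=\sup_{0<|t|\le T}|t|^{\gamma}\|U_\alpha(t)\|_{L^1\to L^\infty},
\]
with a quantity that involves only zero-energy solutions:
\[
J_\alpha(T)=\sup_{x\in\R^2}\Bigl\{\max_{R^4\le T}m(R,x)^2+\sum_{R^4>T}\Bigl(\frac T{R^4}\Bigr)^{\gamma}m(R,x)^2\Bigr\}.
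\]
Both may be infinite.

\begin{theorem}\label{main}
Assume \eqref{H} and let $-2<\alpha\le2$.
\begin{itemize}
\item[(i)] The free estimate \eqref{free} holds if and only if $m$ is bounded. In particular, it holds whenever $\N=\{0\}$.
\item[(ii)] One always has $D_\alpha(T)\gtrsim J_\alpha(T)$ for $T\ge1$.
\item[(iii)] If $H$ is not exceptional, and in particular if $a\neq0$, then
\[
D_\alpha(T)\sim J_\alpha(T),\qquad T\ge1 .
\]
\end{itemize}
\end{theorem}

For example, \eqref{free} holds for every $V\ge0$ satisfying \eqref{H}; see Remark \ref{pos}. To read off the exponent in general, call $s\in\R$ a \emph{growth exponent} if $\bigcap_{\sigma>s}\N_\sigma\ne\bigcup_{\sigma<s}\N_\sigma$. Every growth exponent belongs to the discrete set
\begin{equation}\label{Sigma}
\Sigma=\Bigl\{1\pm\re\sqrt{l^2+1\pm\sqrt{4l^2-a}}:\ l\in\mathbb Z\Bigr\},
\end{equation}
in which the two signs are independent. Let $\kappa\in[0,1]$ be the largest of the numbers $0$ and $1-|s+1|$, where $s$ runs over the growth exponents.

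\begin{theorem}\label{power}
Assume \eqref{H}, let $H$ be non-exceptional, and let $-2<\alpha\le2$. If $\alpha>2\kappa-2$, then $D_\alpha(T)=T^{\kappa/2+o(1)}$. Thus
\[
\|U_\alpha(t)\|_{L^1\to L^\infty}\le|t|^{-\frac{2+\alpha-2\kappa}4+o(1)},\qquad|t|\to\infty,
\]
and the exponent is optimal. If $\alpha<2\kappa-2$, then $D_\alpha\equiv\infty$.
\end{theorem}

With slightly more decay, $J_\alpha$ can be evaluated completely. As in \cite{WY}, a \emph{$d$-wave resonance} is then an element of $\N_{-1/2}\setminus L^2$.

\begin{theorem}\label{three}
Assume $\int\jp x^2\log(2+|x|)|V|\,dx<\infty$. Then $H$ is not exceptional, and the following hold for $-2<\alpha\le2$ and $T\ge2$.
\begin{itemize}
\item[(i)] If there is a $d$-wave resonance, then $D_0(T)\sim T^{1/2}(\log T)^{-1}$, $D_\alpha(T)\sim T^{1/2}(\log T)^{-2}$ for $\alpha>0$, and $D_\alpha\equiv\infty$ for $\alpha<0$.
\item[(ii)] If there is none, then $D_\alpha(T)\sim(\log T)^2$ in each of the following cases:
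\begin{itemize}
\item[(a)] $\N$ contains an unbounded function and a function tending to $1$ at infinity;
\item[(b)] $\int_{B_R}\phi e\,dx$ is unbounded in $R$ for some $\phi\in\N\cap L^\infty$ and $e\in\N\cap L^2$.
\end{itemize}
\item[(iii)] In all remaining cases \eqref{free} holds.
\end{itemize}
\end{theorem}

The last theorem shows that the hypotheses above are needed.

\begin{theorem}\label{ex}
There are smooth radial potentials with each of the following properties.
\begin{itemize}
\item[(i)] For any small $\kappa>0$: $|x|^4V\to-\kappa^2(\kappa+2)^2$, and $D_\alpha(T)\sim T^{\kappa/2}$ for $2\kappa-2<\alpha\le2$.
\item[(ii)] For any $\beta>0$: $V=O(|x|^{-4}(\log|x|)^{-2})$, and $D_\alpha(T)\sim(\log T)^{2\beta}$ for $-2<\alpha\le2$, $T\ge2$.
\item[(iii)] $V=o(|x|^{-4})$ and $J_0(T)=T^{o(1)}$, but $\|U_0(t_j)\|_{L^1\to L^\infty}\gtrsim t_j^{-4/9}$ for a sequence $t_j\to\infty$.
\end{itemize}
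\end{theorem}

\begin{remark}
We compare these statements with earlier ones.
\begin{itemize}
\item Theorem \ref{three} contains all the upper bounds of \cite[Theorem 1.2]{WY}. It applies as soon as $|V|\lesssim\jp x^{-4}(\log(2+|x|))^{-\nu}$ with $\nu>2$, and it allows positive eigenvalues. It also decides when the factor $(\log|t|)^2$ is present. By Theorem \ref{ex}(ii), $\nu=2$ is not enough.
\item Condition (a), expressed through second moments of $V\phi$, was found in \cite{CCWY} for the beam equation with a second-kind resonance and $\mu>14$. That paper also shows, for $\mu>22$, that an eigenvalue alone causes no loss for the beam equation.
\item Our lower bounds concern the supremum over $|t|\le T$. In the $d$-wave case, \cite{WY} proves a lower bound at every large time, which we do not reprove. For exceptional operators we show that \eqref{free} fails, but we do not determine the rate.
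\end{itemize}
\end{remark}

\subsection{The ideas of the proof}
We do not expand the resolvent. Frequency $1/R$ is rescaled to frequency $1$, and as $R\to\infty$ the rescaled operators converge away from the origin to $\Delta^2+a|x|^{-4}$. Near the origin, a solution at nonzero energy is a zero-energy solution up to a bounded error, and its size is governed by $m$ (Section \ref{inner}).

A failure of the uniform resolvent bound would produce an $L^2$ solution of the limiting equation that is orthogonal to its own leading term at the origin. A Mellin transform computation rules this out unless $a=0$ (Sections \ref{model} and \ref{resolvent}). The upper bound then follows by stationary phase (Section \ref{upper}). For the lower bound we must show that the growth of $m$ is not carried by eigenvalues alone. We do this by analytic continuation from positive to negative energies (Section \ref{lower}).

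Several tools are classical. The weighted estimate at zero energy is of the type introduced by Kondrat'ev and Lockhart--McOwen \cite{Ko,LM}. Matching zero energy with a rescaled model problem is familiar from conic scattering \cite{GH,Va}. The decay argument on the Fourier side is Agmon's \cite{Ag}. Removing an embedded eigenvalue, either by adding its projection or by a golden-rule perturbation, follows \cite{AHS}.

\section{Zero energy and the model operator}\label{model}

\subsection{Rescaling}
Put $V_R=R^4V(R\,\cdot)$, $H_R=\Delta^2+V_R$, $V_\infty=a|x|^{-4}$ and $H_\infty=\Delta^2+V_\infty$. The last is only a differential expression on $\R^2\setminus\{0\}$. By \eqref{H}, $V_R\to V_\infty$ in $L^1_{\rm loc}(\R^2\setminus\{0\})$, and
\begin{equation}\label{mom}
\int_{|x|>1/4}\jp x^{9/5}|V_R|\lesssim1\quad(R\ge1),\qquad\int\jp x^{9/5}|V_R|\lesssim R^{1/5}\quad(R\le1).
\end{equation}

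Let $G=\frac1{8\pi}|x|^2\log|x|$ be the fundamental solution of $\Delta^2$. For bounded open sets $O\Subset O'$ and continuous $u$,
\begin{equation}\label{loc}
\|u\|_{C^1(O)}+\|u\|_{W^{3,1}(O)}\lesssim\|u\|_{L^1(O')}+\|(H_R-z)u\|_{L^1(O')},
\end{equation}
uniformly as long as $|z|$ and $\|V_R\|_{L^1(O')}$ stay bounded. Indeed, on a disc of radius $\rho$ centered at $x$ we have $|u(x)|\lesssim\rho^{-2}\|u\|_{L^1}+\rho^2\|\Delta^2u\|_{L^1}$. Taking $\rho$ to be a small multiple of the distance to the boundary absorbs the potential and bounds $u$ locally. Convolution with $G$ then bounds the derivatives. We will often use the following consequence: if $u_n$ and $(H_{R_n}-z_n)u_n$ are locally bounded in $L^1$ off the origin, with $R_n\ge1$ and $z_n$ bounded, then a subsequence converges locally uniformly there.

Green's formula reads
\begin{equation}\label{green}
\int\chi\,(vH_Ru-uH_Ru')\Big|_{u'=v}=\Omega(u,v):=\int u\,[\Delta^2,\chi]v .
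\end{equation}
The form $\Omega$ is antisymmetric and involves only a compact subset of $\A$. By \eqref{loc}, it passes to the limit along the subsequences just described.

\subsection{A weighted estimate}
We have
\[
H_\infty(r^{1+\nu}e^{il\theta})=\bigl[(\nu^2-l^2-1)^2-4l^2+a\bigr]r^{\nu-3}e^{il\theta}.
\]
Hence the exponents $\sigma_1,\dots,\sigma_4$ of the $l$-th mode are $1\pm\nu_+$ and $1\pm\nu_-$, where
\[
\nu_\pm^2=l^2+1\pm\sqrt{4l^2-a},\qquad\re\nu_\pm\ge0 .
\]
Their real parts form the set \eqref{Sigma}. Every Fourier mode of a solution of $H_\infty h=0$ is a combination of the powers $r^{\sigma_j}$, with logarithmic factors at multiple roots.

\begin{lemma}\label{fred}
Let $\sigma\notin\Sigma$. Then $\N_\sigma$ is finite-dimensional and depends only on the component of $\R\setminus\Sigma$ containing $\sigma$. If $u=O(\jp x^\sigma)$ is continuous and $Hu$ is a measure, there is $\phi\in\N_\sigma$ with
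\[
|u-\phi|\lesssim\jp x^\sigma\sup_{\rho\ge1}\rho^{2-\sigma}\int_{\rho\le\jp y\le2\rho}|Hu| .
\]
\end{lemma}

\begin{proof}
Let $[\sigma,\sigma']\cap\Sigma=\emptyset$, $0\le\delta\le1$ and $w(r)=r^\sigma+\delta r^{\sigma'}$. On the punctured plane we have, uniformly in $\delta$,
\[
\sup\frac{|u|}w\lesssim\sup_{\rho>0}\frac{\rho^2}{w(\rho)}\int_{\rho\le|y|\le2\rho}|H_\infty u|
\]
whenever the left side is finite. Otherwise, normalize a sequence of counterexamples and dilate them so that half of the supremum is attained on the unit circle. A subsequence converges to a nonzero solution of $H_\infty h=0$ with $|h|\le\max(r^\sigma,r^{\sigma'})$. Its Fourier modes show that this is impossible.

Apply this estimate to $\eta(x/r_0)u$ with $r_0$ large. By \eqref{H} the term $(V-V_\infty)u$ can be absorbed, and we obtain
\[
\sup\frac{|u|}{w(\jp x)}\lesssim\sup_{\rho\ge1}\frac{\rho^2}{w(\rho)}\int_{\rho\le\jp y\le2\rho}|Hu|+\sup_{B_{r_0}}|u| .
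\]
Letting $\delta\to0$ gives $\N_{\sigma'}=\N_\sigma$. Now take $\delta=0$. By \eqref{loc}, a bounded sequence in $\jp x^\sigma L^\infty$ for which the first term on the right tends to zero has a subsequence converging uniformly on $B_{r_0}$. By the last display this subsequence converges in $\jp x^\sigma L^\infty$, and its limit lies in $\N_\sigma$. This gives finite dimensionality and, by contradiction, the stated estimate.
\end{proof}

We shall use the rescaled form of the lemma. Put $\varrho(x)=|x|+R^{-1}$. For $u$ continuous on $B_1$ and $\sigma\notin\Sigma$,
\begin{equation}\label{dec}
\chi u=\phi+w,\qquad\phi\in\N^R_\sigma,\qquad|w|\lesssim\varrho^\sigma\int\varrho^{2-\sigma}|H_R(\chi u)|\quad\text{on }\R^2 .
\end{equation}
Fix $0<\epsilon<\frac14$ such that $\Sigma$ does not meet $\{-2-\epsilon\}\cup(-1,-1+\epsilon]\cup(0,2\epsilon]$. Then $\N=\N_{2\epsilon}$.

\subsection{Decaying solutions of the model equation}
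For $l\in\mathbb Z$ and large $c$, define the Meijer function
\[
Q_l(r)=\frac1{2\pi i}\int_{\re z=c}M_l(z)r^{-z}\,dz,\qquad M_l(z)=4^z\prod_{j=1}^4\Gamma\Bigl(\frac{z+\sigma_j}4\Bigr).
\]

\begin{lemma}\label{meijer}
Let $k>0$, and let $u$ solve $(H_\infty-k^4)u=0$ on $\R^2\setminus\{0\}$.
\begin{itemize}
\item[(i)] If $u$ is square integrable at infinity, its $l$-th Fourier mode is a multiple of $Q_l(kr)$.
\item[(ii)] $Q_l$ is holomorphic for $|\arg r|<\pi/2$, and the two functions $Q_l(e^{\pm i\pi/4}r)$ are linearly independent.
\item[(iii)] Let $0\ne u\in L^2(\R^2)$. Then $u$ decays rapidly. There are $s\in(-1,0]$, $s'>s$ and a solution $h=O(r^s(1+|\log r|))$ of $H_\infty h=0$ such that $u-h=O(r^{s'})$ as $r\to0$. If $a\ne0$, then
\[
\int_{\R^2}u\bar h\,dx>0 .
\]
If $a=0$, then $s=0$, $u=cK_0(kr)$ and $h=-c(\log r+c')$, where $K_0$ is the modified Bessel function and $c'\in\R$.
\end{itemize}
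\end{lemma}

\begin{proof}
We may take $k=1$. The identity $M_l(z+4)=M_l(z)\prod_j(z+\sigma_j)$ shows that $Q_le^{il\theta}$ is a solution. Moving the contour to the right shows that it decays rapidly, with all its derivatives. The radial equation has a basis of solutions asymptotic to $r^{-1/2}e^{\pm r}$ and $r^{-1/2}e^{\pm ir}$, and (i) follows.

By Stirling's formula, $M_l$ decays on vertical lines like $e^{-\pi|\im z|/2}$ times a power. This gives the holomorphy in (ii). The Mellin transforms of the two functions are $e^{\mp i\pi z/4}M_l(z)$, which are independent.

For (iii), put $p_l=\re\nu_+\ge\sqrt{l^2+1}$, and note that $p_l=1$ only if $l=a=0$. The rightmost poles of $M_l$ lie on $\re z=p_l-1$. The sum $h_l$ of the residues of $M_l(z)r^{-z}$ on this line is the leading part of $Q_l$ at the origin. It is real, it is nonzero because $\Gamma$ has no zeros, and $H_\infty(h_le^{il\theta})=0$. Therefore $u=\sum c_lQ_le^{il\theta}$, summed over those $l$ with $p_l<2$. Let $p$ be the largest $p_l$ with $c_l\neq0$, and set
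\[
s=1-p,\qquad h=\sum_{p_l=p}c_lh_le^{il\theta}.
\]
If $a=0$, only $l=0$ occurs, and $Q_0$ is a multiple of $K_0$.

Let $a\ne0$, so that $1<p<2$. For $p_l=p$, the integral $I_l=\int_0^\infty Q_lh_l\,r\,dr$ is the sum of the residues of $M_l(z)M_l(2-z)$ on $\re z=p-1$. The exponents are symmetric under $\sigma\mapsto2-\sigma$, so the reflection formula gives
\[
M_l(z)M_l(2-z)=64\pi^4\prod_\pm\Bigl(\cos\frac{\pi\nu_\pm}2-\cos\frac{\pi(z+1)}2\Bigr)^{-1}.
\]
If $a<4l^2$, then $\nu_+=p$, while $\nu_-$ lies in $[0,p)$ or is imaginary. In this case
\[
I_l=\frac{128\pi^3}{\sin\frac{\pi p}2\,\bigl(\cos\frac{\pi\nu_-}2-\cos\frac{\pi p}2\bigr)}>0 .
\]
If $a\ge4l^2$, then $\nu_-=\overline{\nu_+}$. Adding the two residues, and passing to the limit if the poles coincide, we find
\[
I_l=-128\pi^3\,\frac{\cot(\pi p/2)}{|\sin(\pi\nu_+/2)|^2}>0 .
\]
Hence $\int u\bar h=2\pi\sum_{p_l=p}|c_l|^2I_l>0$.
\end{proof}

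\subsection{The free resolvent}
The kernel of $\RR_0(k)=(\Delta^2-k^4-i0)^{-1}$ is the continuous function
\[
\RR_0(k;x)=\frac1{2k^2}\Bigl(\frac i4H_0^{(1)}(k|x|)-\frac1{2\pi}K_0(k|x|)\Bigr).
\]
For $k$ in a compact subset of $(0,\infty)$ and $j\le2$,
\begin{equation}\label{R0}
\bigl|\partial_k^j\bigl(e^{-ik|x|}\RR_0(k;x)\bigr)\bigr|\lesssim\jp x^{-1/2}.
\end{equation}
On $|x|\ge1$ the same bound holds with $\RR_0$ replaced by any of its $x$-derivatives.

For $F\in L^1$, the number $\im\jp{\RR_0F,F}$ is a positive multiple of $\int_{|\xi|=k}|\widehat F|^2$. If it vanishes and $N>1$, then
\begin{equation}\label{div}
|\RR_0(k)F(x)|\lesssim\jp x^{1-N}\|\jp\cdot^NF\|_{L^1}.
\end{equation}
Indeed, $\widehat F$ is of H\"older class $C^N$, so $\widehat F/(|\xi|^4-k^4)$ has $C^{N-1}$ norm $O(\jp\xi^{-4})$ on the unit disc about $\xi$. At negative energies the same estimate holds without any vanishing condition.

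Finally, put $W_R=[\Delta^2,\eta]-\eta V_R$, so that
\[
(\Delta^2-z)(\eta u)=\eta(H_R-z)u+W_Ru .
\]
Since $\RR_0$ inverts $\Delta^2-k^4$ on the compactly supported function $\chi u$,
\begin{equation}\label{out}
u=\RR_0(F-V_Ru)\quad\Longrightarrow\quad\eta u=\RR_0(\eta F+W_Ru).
\end{equation}

\section{Estimates near the origin}\label{inner}

We first show that solutions at nonzero energy cannot concentrate at the origin.

\begin{lemma}\label{comp}
Let $R_n\to\infty$, and let $u_n$ be continuous functions converging weakly to $u$ in $L^2(B_1)$.
\begin{itemize}
\item[(i)] If $\|H_{R_n}(\chi u_n)\|_{L^1}\le M$, then $|\chi u|\lesssim M|x|^{-1+\epsilon}$.
\item[(ii)] If $E_n\to E\ne0$ and $f_n=(H_{R_n}-E_n)u_n\to0$ in $L^2(B_1)$, then $\chi u_n\to\chi u$ in $L^2$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\chi u_n=\phi_n+w_n$ as in \eqref{dec} with $\sigma=-1+\epsilon$, so that $|w_n|\lesssim M|x|^{-1+\epsilon}$. Any limit point of $\phi_n$ solves $H_\infty\phi=0$, is square integrable near $0$, and is $O(|x|^{-1+\epsilon})$ at infinity. It vanishes by the choice of $\epsilon$. Thus $\phi_n\to0$ weakly in $L^2(B_1)$ and locally uniformly off the origin. This proves (i).

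In (ii), the hypothesis of (i) holds by \eqref{loc}. Green's formula gives
\[
E_n\int\chi u_n\bar\phi_n=\Omega(u_n,\bar\phi_n)-\int\chi f_n\bar\phi_n\to0 .
\]
Also $w_n\to\chi u$ in $L^2(B_1)$ by dominated convergence. Therefore
\[
\|\phi_n\|_{L^2(B_1)}^2=\int_{B_1}(\chi u_n-w_n)\bar\phi_n\to0.\qedhere
\]
\end{proof}

A solution of $(H_\infty-E)u=0$ in the punctured disc that vanishes on $\A$ vanishes identically. Arguing by contradiction, we conclude that for large $R$ and for $E$ in a compact subset of $(0,\infty)$,
\begin{equation}\label{ann}
\|u\|_{L^2(B_1)}\lesssim\|u\|_{L^2(\A)}+\|(H_R-E)u\|_{L^2(B_1)} .
\end{equation}

Put $m_R(x)=m(R,Rx)$. For $|x|<\frac12$, the real function $\varphi_x=R^2\Pi_R(Rx,R\,\cdot)\in\N^R$ represents evaluation at $x$ on $\N^R\subset L^2(B_1)$, and
\[
m_R(x)=1+\|\varphi_x\|_{L^1(\A)},\qquad\|\varphi_x\|_{L^2(B_1)}^2=\varphi_x(x).
\]
By \eqref{loc}, $\|\varphi_x\|_{L^2(B_1)}$ is therefore bounded when $R$ is bounded, and also when $x$ stays away from $0$. The next lemma links $m$ to nonzero energies in both directions.

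\begin{lemma}\label{key}
Let $R$ be large and $|x|<\frac12$.
\begin{itemize}
\item[(i)] Suppose that $u=H_Rv+f$ in $B_1$, where $u,v$ are continuous and $f$ is a measure supported in $|y|\ge\delta>0$. Then, with all norms taken over $B_1$,
\[
|u(x)|\lesssim_\delta m_R(x)\bigl(\|v\|_{L^1}+\|u\|_{L^1}+\|H_Ru\|_{L^1}+\|f\|_{L^1}\bigr).
\]
\item[(ii)] There is $\delta_0>0$, independent of $R$ and $x$, such that $g=(H_R-i)^{-1}\delta_x$ satisfies
\[
m_R(x)\lesssim1+\|g\|_{L^1(B_1\setminus B_{\delta_0})} .
\]
\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1: a pointwise bound.} Let $F$ be $\varphi_x$ or $g$, and put
\[
N_F=1+\|F\|_{L^1(\A)}+\int\varrho^{4+\epsilon}|H_R(\chi F)| .
\]
We claim that
\begin{equation}\label{pt}
|\chi F|\lesssim N_F\,\varrho^{-2-\epsilon}.
\end{equation}
By \eqref{dec}, $\chi F=e+w$ with $e\in\N^R_{-2-\epsilon}$ and $|w|\lesssim N_F\varrho^{-2-\epsilon}$. Since $\N_{-2-\epsilon}$ is finite-dimensional,
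\[
|e|\lesssim\|e\|_\infty(R\varrho)^{-2-\epsilon},\qquad\|e\|_{L^2}\sim R^{-1}\|e\|_\infty .
\]
Moreover $|\int\chi F\bar e|\lesssim N_F\|e\|_\infty$. For $F=\varphi_x$ this follows from the reproducing property. For $F=g$ it follows from $i\int\chi g\bar e=\Omega(g,\bar e)-\bar e(x)$. Pairing the decomposition with $\bar e$ now gives
\[
R^{-2}\|e\|_\infty^2\lesssim N_FR^\epsilon\|e\|_\infty ,
\]
and \eqref{pt} follows.

By \eqref{loc}, $N_{\varphi_x}\lesssim m_R(x)$. Likewise, using \eqref{pt} on $B_{\delta_0}$,
\[
N_g\lesssim1+\int_{B_1}\varrho^4|g|\lesssim1+\|g\|_{L^1(B_1\setminus B_{\delta_0})}+\delta_0^2N_g .
\]
We fix $\delta_0$ so small that the last term can be absorbed.

\emph{Step 2: proof of (i).} Normalize the sum of the four norms to be $1$. By \eqref{dec}, $\chi u=\phi+w$ with $\phi\in\N^R$ and $|w|\lesssim\varrho^{2\epsilon}$. Hence
\[
u(x)=w(x)+\int_{B_1}\varphi_x(\chi u-w)=w(x)+\Omega(v,\varphi_x)+\int\chi\varphi_xf-\int_{B_1}\varphi_xw .
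\]
Each term is $O(m_R(x))$ by \eqref{loc} and \eqref{pt}.

\emph{Step 3: proof of (ii).} By \eqref{pt} and \eqref{dec} with $\sigma=2\epsilon$, we have $\chi g=\phi_0+w$, where $\phi_0\in\N^R$ and $|w|\lesssim N_g$ on $B_1$. For every $\phi\in\N^R$, Green's formula gives
\[
\Bigl|\int_{B_1}(\varphi_x+i\phi_0)\phi\Bigr|=\Bigl|\Omega(g,\phi)-i\int_{B_1}w\phi\Bigr|\lesssim N_g\|\phi\|_{L^2(B_1)} .
\]
Thus $\|\varphi_x+i\phi_0\|_{L^2(B_1)}\lesssim N_g$. Since $\|\phi_0\|_{L^1(\A)}\lesssim N_g$, we obtain $m_R(x)\lesssim N_g$.
\end{proof}

\begin{lemma}\label{nonexc}
If $m$ is bounded, then $H$ is not exceptional.
\end{lemma}

\begin{proof}
Suppose that $\phi_n\in\N^{R_n}$ converges in $L^2(B_1)$ to $h=\log|x|+c$. Fix $0<|x|<\frac12$, and let $\varphi$ be a weak limit point of the functions $\varphi_x$ at the scales $R_n$. Then $h(x)=\int_{B_1}\varphi h$. We have $\|\varphi\|_{L^1(\A)}\lesssim1$, and $|\chi\varphi|\lesssim|y|^{-1+\epsilon}$ by Lemma \ref{comp}(i), both uniformly in $x$. So $h$ is bounded near $0$, which is false.
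\end{proof}

\section{Resolvent estimates}\label{resolvent}

Let $X_b$ be the space of continuous functions that are $O(\jp x^b)$, where $0\le b\le\frac85$. Let $\widetilde V=V_R+P$, where $P$ is zero or an orthogonal projection onto finitely many real, rapidly decaying functions. By \eqref{mom} and \eqref{R0}, the operator $\RR_0(k)\widetilde V:X_b\to X_0$ is compact. It depends continuously on the energy $k^4$, also as the energy moves into the upper half-plane.

Suppose that $1+\RR_0(k)\widetilde V$ is injective on $X_0$. Then it is invertible on each $X_b$, for this and all nearby $k$, and
\[
\RR(k;\cdot,y)=(1+\RR_0(k)\widetilde V)^{-1}\RR_0(k;\cdot-y)
\]
is the boundary value of the symmetric resolvent kernel of $H_R+P$. The spectrum of $H_R+P$ near $k^4$ is then absolutely continuous. By \eqref{R0},
\begin{equation}\label{dR0}
|\partial_k^j\RR_0(k;x-z)|\lesssim\jp{x-z}^{j-1/2}\lesssim(\jp x\jp z)^{4j/5},\qquad j\le2 .
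\end{equation}
Since $j-\frac12<\frac{4j}5$, difference quotients show that the equation for $\RR(k;\cdot,y)$ may be differentiated $j$ times in $X_{4j/5}$.

\subsection{High and intermediate energies}

\begin{proposition}\label{high}
The positive eigenvalues of $H$ have finite multiplicity and can accumulate only at $0$. The rest of the positive spectrum is absolutely continuous. There is a continuous function $S_R$ such that, for bounded $f$ with compact support in $(0,\infty)$, the kernel of $f(H_R)\Pac(H_R)$ is
\begin{equation}\label{stone}
\frac4\pi\int_0^\infty f(k^4)k^3S_R(k;x,y)\,dk .
\end{equation}
For any $R_1$ and all $R\le R_1$, boundedly many open intervals cover $[\frac12,2]$, on each of which $S_R=\im\RR$ for a suitable $P$, and
\begin{equation}\label{dR}
|\partial_k^j\RR(k;x,y)|\lesssim_{R_1}(\jp x\jp y)^{4j/5},\qquad j\le2 .
\end{equation}
For small $R$ one interval suffices, with $P=0$.
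\end{proposition}

\begin{proof}
For small $R$, \eqref{mom} allows us to invert by a Neumann series, uniformly in $R$.

Now fix $R$ and $k_0$. If $e$ is an eigenfunction of $H_R$ at $k_0^4$, then $\widehat{V_Re}$ vanishes on $|\xi|=k_0$, because $\hat e\in L^2$. Hence $e=-\RR_0V_Re$, and the eigenspace is finite-dimensional. Each use of \eqref{div} improves the decay of $e$ by $\jp x^{-4/5}$, so $e$ decays rapidly. Let $P$ be the eigenprojection, possibly zero.

If $u=-\RR_0(k_0)\widetilde Vu$, then $\jp{\RR_0\widetilde Vu,\widetilde Vu}=-\jp{u,\widetilde Vu}$ is real. So \eqref{div} applies again and gives $u\in L^2$. Since $k_0^4$ is not an eigenvalue of $H_R+P$, we get $u=0$. The operators $H_R$ and $H_R+P$ agree on $\ker P$, and Stone's formula for $H_R+P$ gives \eqref{stone} near $k_0$. Differentiating the equation for $\RR$ and using \eqref{dR0} gives \eqref{dR}. A compactness argument finishes the proof, since only finitely many $R\le R_1$ are not small.
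\end{proof}

\subsection{Low energies}
Put
\[
\|u\|_{(b)}=\|u\|_{L^2(B_3)}+\sup_{|x|\ge1/2}|x|^{-b}|u| .
\]

\begin{proposition}\label{apriori}
Let $H$ be non-exceptional, let $I\subset(0,\infty)$ be compact, and let $0\le b\le\frac85$. For large $R$, all $k\in I$ and all $u\in X_b$,
\[
\|u\|_{(b)}\lesssim\|(H_R-k^4)u\|_{L^2(B_3)}+\sup_{|x|\ge2}|x|^{-b}\bigl|u-\RR_0(k)W_Ru\bigr| .
\]
\end{proposition}

\begin{proof}
Otherwise there are $R_n\to\infty$, $k_n\to k$ and $u_n$ with $\|u_n\|_{(b)}=1$ for which the right side tends to $0$. Put $f_n=(H_{R_n}-k_n^4)u_n$. We pass to subsequences freely.

\emph{Step 1: the limit.} By Lemma \ref{comp} and \eqref{loc}, $u_n$ converges in $L^2(B_{1/2})$ and locally uniformly on $B_3\setminus\{0\}$. The functions $\jp x^{1/5}W_{R_n}u_n$ are bounded in $L^1$. Hence the functions $\RR_0(k_n)W_{R_n}u_n$ are equicontinuous and uniformly small at infinity, so they converge uniformly. Thus $\|u_n-u\|_{(b)}\to0$ for some $u\neq0$.

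The limit solves $(H_\infty-k^4)u=0$ off the origin. The function $\eta u-\RR_0W_\infty u$ solves the free equation on $\R^2$ and vanishes for $|x|\ge2$. Therefore $\eta u=\RR_0W_\infty u$.

\emph{Step 2: $u\in L^2$.} With $F=W_\infty u$, we have
\[
2i\im\jp{\RR_0F,F}=\int u[\Delta^2,\eta^2]\bar u=-\lim_n2i\im\int(1-\eta^2)\bar u_nf_n=0 .
\]
Two applications of \eqref{div} give $u=O(|x|^{-8/5})$ at infinity, so $u\in L^2(\R^2)$. Let $h,s,s'$ be as in Lemma \ref{meijer}(iii).

\emph{Step 3: $h$ is a limit of zero-energy solutions.} Choose $\sigma\in(s,s')\setminus\Sigma$ with $\sigma\le2\epsilon$, and write $\chi u_n=\phi_n+w_n$ as in \eqref{dec}. Since $\sigma>-1$, dominated convergence shows that $\phi_n\in\N^{R_n}$ converges in $L^2(B_1)$. It also converges locally uniformly off the origin, to a solution of $H_\infty\phi=0$. The difference $\phi-h$ is $O(r^\sigma)$ both at zero and at infinity. Hence $\phi=h$.

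\emph{Step 4: orthogonality.} Passing to the limit in Green's formula for $u_n$ and $\bar\phi_n$ gives $\Omega(u,\bar h)=k^4\int\chi u\bar h$. Integration by parts in the exterior gives $\Omega(u,\bar h)=-k^4\int\eta u\bar h$. Thus $\int u\bar h=0$. If $a\ne0$, this contradicts Lemma \ref{meijer}(iii).

If $a=0$, then $h$ is a nonzero multiple of $\log r+c'$. As $H$ is not exceptional, the constant $1$ is also a limit of elements of $\N^{R_n}$ along a subsequence. The same computation gives $\int K_0(k|x|)\,dx=0$, which is absurd since $K_0>0$.
\end{proof}

By \eqref{out}, it follows that $1+\RR_0(k)V_R$ is injective for large $R$ and $k\in I$. So we may take $P=0$ at low energies.

\begin{proposition}\label{low}
Let $H$ be non-exceptional. For large $R$, $k\in[\frac12,2]$ and $j\le2$,
\begin{align}
|\partial_k^j\RR(k;x,y)|&\lesssim m_R(x)(\jp x\jp y)^{4j/5},&&x\in\R^2,\ |y|\ge\tfrac12,\label{low1}\\
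|\partial_k^jS_R(k;x,y)|&\lesssim m_R(x)m_R(y),&&|x|,|y|\le2.\label{low2}
\end{align}
\end{proposition}

\begin{proof}
Let $u_j=\partial_k^j\RR(k;\cdot,y)$, first with $|y|\ge3$. In $B_3$, the function $(H_R-k^4)u_j$ is a combination of the $u_i$ with $i<j$. Differentiating \eqref{out} gives
\[
\eta u_j-\RR_0W_Ru_j=\partial_k^j\RR_0(k;\cdot-y)+\sum_{i<j}\binom ji(\partial_k^{j-i}\RR_0)W_Ru_i .
\]
By \eqref{mom}, \eqref{loc}, \eqref{dR0} and Proposition \ref{apriori}, induction on $j$ yields $\|u_j\|_{(4j/5)}\lesssim\jp y^{4j/5}$. Applying this with $(R/8,k/8)$ in place of $(R,k)$ and rescaling extends the bound to $|y|\ge\frac12$.

This proves \eqref{low1} for $|x|\ge\frac12$. For $|x|<\frac12$, apply Lemma \ref{key}(i) to
\[
u_j=H_R\,\partial_k^j(k^{-4}u_0)-\partial_k^j(k^{-4})\,\delta_y .
\]

It remains to prove \eqref{low2} for $|x|,|y|<\frac12$. The functions $v_j=\partial_k^j\im\RR(k;\cdot,y)$ satisfy the same differential equations as $u_j$, without $\delta_y$. By \eqref{low1} and symmetry they are $O(m_R(y))$ on $\A$. By \eqref{ann} and induction they are $O(m_R(y))$ in $L^2(B_1)$. Lemma \ref{key}(i) now gives \eqref{low2}.
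\end{proof}

\section{The upper bound}\label{upper}

Choose $0\le\psi\in C_c^\infty(\frac12,2)$ with $\sum_R\psi(R\lambda)=1$ for $\lambda>0$. By \eqref{stone}, the corresponding dyadic pieces of $U_\alpha(t)$ have kernels $R^{-4\gamma}\mathcal K_R(tR^{-4};x/R,y/R)$, where
\[
\mathcal K_R(\tau;x,y)=\frac4\pi\int e^{-i\tau k^4}k^{3+\alpha}\psi(k)S_R(k;x,y)\,dk .
\]
Below, $\mathbf 1_{d\sim|\tau|}$ is the indicator of $C^{-1}|\tau|\le d\le C|\tau|$, for a sufficiently large constant $C$.

\begin{proposition}\label{piece}
If $H$ is not exceptional, then $|\mathcal K_R(\tau;x,y)|\lesssim m_R(x)m_R(y)\Phi(\tau;x,y)$ for all $R$, where
\[
\Phi(\tau;x,y)=\jp\tau^{-6/5}+\jp\tau^{-1}\bigl(\mathbf 1_{|x-y|\sim|\tau|}+\mathbf 1_{|x|+|y|\sim|\tau|}\bigr).
\]
\end{proposition}

\begin{proof}
For $q\in C_c^2(\frac12,2)$ and $d\ge0$, two integrations by parts or van der Corput's lemma give
\[
\Bigl|\int e^{-i\tau k^4\pm ikd}q(k)\,dk\Bigr|\lesssim\|q\|_{C^2}\bigl(\jp\tau^{-2}+\jp\tau^{-1/2}\mathbf 1_{d\sim|\tau|}\bigr).
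\]
By \eqref{R0}, the free kernel therefore contributes $O(\Phi)$. Next consider a term $e^{\pm ikd}q(k)$ such that, for some $\ell\ge1$,
\begin{equation}\label{adm}
\|q\|_{C^2}\lesssim\ell^{8/5}\jp d^{-1/2},\qquad\bigl|d-|x|-|y|\bigr|\lesssim\ell .
\end{equation}
It contributes $O(\ell^{9/5}\Phi)$, because $d\sim|\tau|$ forces $|x|+|y|\sim|\tau|$ or $\ell\gtrsim|\tau|$. We write the rest of $S_R$ as a superposition of such terms.

\emph{Bounded $R$.} We use Proposition \ref{high}, a partition of unity in $k$, and
\[
\RR=\RR_0-\RR_0\widetilde V\RR_0+\RR_0\widetilde V\RR\widetilde V\RR_0 .
\]
The last two terms are integrals of terms \eqref{adm}. In them $d=|x-z|+|y-z|$ and $\ell=\jp z$, or $d=|x-z|+|y-z'|$ and $\ell=\jp z\jp{z'}$. The weight $\ell^{9/5}$ is integrable against the potentials, uniformly in $R$, by \eqref{mom}.

\emph{Large $R$.} If $|x|,|y|\le2$, we use \eqref{low2} with $d=0$ and $\ell=1$. By symmetry we may otherwise assume $|x|>2$. Put $d\mu=(\mathbf 1_\A+\eta|V_R|)\,dz$, so that $\int\jp z^{9/5}d\mu\lesssim1$. Moving the commutator in \eqref{out} onto the free kernel gives
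\begin{equation}\label{rep}
\RR(k;x,y)=\eta(y)\RR_0(k;x-y)+\int Z(k;x,z)\RR(k;z,y)\,d\mu(z),
\end{equation}
where $|\partial_k^j(e^{-ik|x-z|}Z)|\lesssim\jp{x-z}^{-1/2}$.

If $|y|\le2$, then by \eqref{low1} the integrand is $m_R(y)$ times a term \eqref{adm}, with $d=|x-z|$ and $\ell=\jp z$. If $|y|>2$, we apply \eqref{rep} once more, to $\RR(k;y,z)$. The integral becomes
\[
\int Z(k;x,z)\eta(z)\RR_0(k;y-z)\,d\mu(z)+\iint Z(k;x,z)\RR(k;z,z')Z(k;y,z')\,d\mu(z)\,d\mu(z').
\]
Since $|z|,|z'|\ge\frac12$, both integrands have the form \eqref{adm} by \eqref{low1}.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{main}(iii)]
We may assume $J_\alpha(T)<\infty$. Proposition \ref{piece} with $\tau=0$ then shows that the spectral integral converges absolutely at low energy. At high energy it converges because test functions lie in the form domain.

Let $0<|t|\le T$ and $\tau_R=t/R^4$. The kernel of $|t|^\gamma U_\alpha(t)$ is bounded by a constant times
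\[
\sum_Rm(R,x)m(R,y)\,|\tau_R|^\gamma\,\Phi(\tau_R;x/R,y/R).
\]
Each indicator in $\Phi$ is nonzero for only boundedly many $R$, and $0<\gamma\le1$. Hence $\sum_R|\tau_R|^\gamma\Phi\lesssim1$, and the terms with $R^4\le T$ contribute $O(J_\alpha(T))$. For the other terms, use $\Phi\lesssim1$ and the Cauchy--Schwarz inequality.
\end{proof}

\section{The lower bound}\label{lower}

In this section $H$ may be exceptional.

\begin{lemma}\label{count}
The number of eigenvalues of $H_R$ in a fixed compact subset of $\R\setminus\{0\}$ stays bounded as $R\to\infty$.
\end{lemma}

\begin{proof}
Let $u$ be a normalized eigenfunction with eigenvalue $E$ in this set. It is uniformly bounded on $|x|\ge\frac12$ by \eqref{loc}, and $(\Delta^2-E)(\eta u)=W_Ru$. Since $\eta u\in L^2$, we may apply \eqref{div} twice to get $|\eta u|\lesssim\jp x^{-8/5}$. Together with Lemma \ref{comp}, this shows that any sequence of such eigenfunctions with $R_n\to\infty$ is precompact in $L^2$. If the number of eigenvalues were unbounded, Bessel's inequality would give such a sequence converging weakly to zero, a contradiction.
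\end{proof}

\begin{proposition}\label{dens}
For all $R$ and $x$,
\[
m_R(x)^2\lesssim1+\int_{1/2}^1S_R(k;x,x)\,dk .
\]
\end{proposition}

\begin{proof}
Otherwise there are $R_n\to\infty$ and $|x_n|<\frac12$ such that the right side is $o(m_n^2)$, where $m_n=m_{R_n}(x_n)$. By Lemma \ref{count}, after passing to a subsequence there are open intervals $I_+\subset(\frac1{16},1)$ and $I_-\subset(-2,-1)$ containing no eigenvalue of any $H_{R_n}$. Put
\[
g_n(z)=m_n^{-1}(H_{R_n}-z)^{-1}\delta_{x_n},\qquad P_n=\mathbf 1_{I_+}(H_{R_n}),\qquad\mathcal O=(\C\setminus\R)\cup I_+\cup I_- .
\]

Let $f\in L^2$ be supported in $|y|\ge\delta$. We apply Lemma \ref{key}(i) to $u=(H_{R_n}-z)^{-1}f$, which satisfies $u=H_{R_n}(u/z)-f/z$. By duality,
\[
\|g_n(z)\|_{L^2(|y|>\delta)}\lesssim_\delta|\im z|^{-1}
\]
for $z$ in compact subsets of $\C\setminus\{0\}$. By \eqref{stone}, $\|P_n\delta_{x_n}\|_{L^2}=o(m_n)$, and so $\|P_ng_n(z)\|_{L^2}=o(1)|\im z|^{-1}$.

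The functions $(1-P_n)g_n$ are holomorphic on $\mathcal O$. The square roots of their $L^2(|y|>\delta)$ norms are subharmonic and $O(|\im z|^{-1/2})$. By the mean value inequality they are locally uniformly bounded on $\mathcal O$. A subsequence therefore converges weakly to a function $g(z)$ that is holomorphic on $\mathcal O$, with values in $L^2(|y|>\delta)$ for every $\delta>0$.

For nonreal $z$, \eqref{loc} shows that $g_n(z)\to g(z)$ locally uniformly off the origin. As $m_n\to\infty$, we have $(H_\infty-z)g(z)=0$. By continuity this equation holds for all $z\in\mathcal O$.

Let $g_l(z;r)$ be a Fourier mode of $g(z)$. For $z\in I_+$, Lemma \ref{meijer}(i) gives
\[
g_l(z;r)\,Q_l(z^{1/4}r')=g_l(z;r')\,Q_l(z^{1/4}r),\qquad r,r'>0 .
\]
This identity continues analytically into both half-planes. On $I_-$ it therefore holds for both values $z^{1/4}=e^{\pm i\pi/4}|z|^{1/4}$. By Lemma \ref{meijer}(ii), $g_l$ vanishes on $I_-$. Hence $g\equiv0$ on $\mathcal O$. But Lemma \ref{key}(ii) now gives
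\[
1\lesssim m_n^{-1}+\|g_n(i)\|_{L^1(B_1\setminus B_{\delta_0})}\to0 ,
\]
a contradiction.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
We prove (ii), and may assume $D=D_\alpha(T)<\infty$. Let $\Psi$ have an even, nonnegative, nonzero Fourier transform in $C_c^\infty(-\frac12,\frac12)$, and put
\[
F(E)=(1+E)\Psi(1+E)^2 .
\]
Then $F\ge0$ on $[0,\infty)$, $F\gtrsim1$ on $[0,1]$, and $\int_\R F=0$. In particular $|\widehat F(s)|\lesssim|s|\mathbf 1_{|s|\le1}$.

Let $f\in C_c^\infty$ with $\|f\|_{L^1}=1$, and let $\mu_f$ be the absolutely continuous part of its spectral measure. For $1\le T'\le T$, Fourier inversion gives
\[
\int_0^{1/T'}E^{\alpha/4}d\mu_f\lesssim\int F(T'E)E^{\alpha/4}d\mu_f\lesssim\int_{-1}^1|s|\,\bigl|\jp{U_\alpha(sT')f,f}\bigr|\,ds\lesssim D\,T'^{-\gamma}.
\]
Let $f\to\delta_x$. By Fatou's lemma, \eqref{stone} and Proposition \ref{dens},
\[
\sum_{R^4\ge T'}(T'/R^4)^\gamma m(R,x)^2\lesssim1+D .
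\]
Taking $T'=T$, and then $T'=R^4$ for each $1\le R^4\le T$, we obtain $J_\alpha(T)\lesssim1+D$. Finally $D\ge D_\alpha(1)>0$, since $\Pac(H)\ne0$. This proves (ii) and completes (iii).

If \eqref{free} holds, then $m$ is bounded by (ii). The converse follows from Lemma \ref{nonexc} and (iii).
\end{proof}

\begin{remark}\label{pos}
Let $V\ge0$, $V\not\equiv0$ and $\phi\in\N$. By \eqref{loc}, the quadratic form of $H$ at $\chi(\cdot/R)\phi$ is $O(R^{-1})$. Hence $\Delta\phi=0$ and $V\phi=0$, and Liouville's theorem gives $\phi=0$. So \eqref{free} holds.
\end{remark}

\section{Explicit decay rates}

From now on we work in the original variables, and we write $\A_R=R\A$.

\subsection{Proof of Theorem \ref{power}}
By Theorem \ref{main}, it suffices to show that
\begin{equation}\label{mpow}
\sup_xm(R,x)=R^{\kappa+o(1)} .
\end{equation}
We prove this assuming only \eqref{H}.

Choose a real basis $(\phi_j)$ of $\N$ adapted to the subspaces $\N_\sigma$, $-2<\sigma\le2\epsilon$, $\sigma\notin\Sigma$. Let $s_j\in[-2,0]$ be the infimum of those $\sigma>-2$ for which $\phi_j\in\N_\sigma$. The Gram matrix $\mathcal G_{jl}=\int_{B_R}\phi_j\phi_l$ satisfies
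\[
|\mathcal G_{jl}|\le R^{(s_j+s_l+2)_++o(1)} .
\]
Let $\phi=\sum c_j\phi_j$ and $s_j>-2$. Apply \eqref{dec} to $\phi(R\,\cdot)$ with $\sigma$ slightly smaller than $s_j$, and evaluate on a fixed large disc. Since the functional $c_j$ vanishes on $\N_\sigma$, we get
\begin{equation}\label{coef}
|c_j|\le R^{-2-s_j+o(1)}\|\phi\|_{L^1(\A_R)} .
\end{equation}

For the upper bound, let $|F|\le\mathbf 1_{\A_R}$ and $\phi=\Pi_RF$. Then $\|\phi\|_{L^1(\A_R)}\lesssim R^2$. For $s_j\ge-1$ this gives $|c_j|\le R^{-s_j+o(1)}\le R^{\kappa+o(1)}$. For $s_l<-1$ we have $2+s_l\le\kappa$, and so
\[
\sum_{s_j<-1}c_j\mathcal G_{jl}=\int F\phi_l-\sum_{s_j\ge-1}c_j\mathcal G_{jl}=O(R^{\kappa+o(1)}).
\]
The matrix on the left converges to an invertible one. Thus all the $c_j$ are $O(R^{\kappa+o(1)})$, and so is $\sup_{B_R}|\phi|$.

For the lower bound, note that the coefficient of $\phi_j$ in $\Pi_R(x,\cdot)$ is $\sum_l(\mathcal G^{-1})_{jl}\phi_l(x)$. Its supremum over $x$ in a fixed large disc is $\gtrsim(\mathcal G^{-1})_{jj}\ge1/\mathcal G_{jj}$. For $s_j>-2$, \eqref{coef} then gives
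\[
\sup_xm(R,x)\ge R^{2+s_j-(2s_j+2)_+-o(1)}=R^{1-|s_j+1|-o(1)} .
\]
This proves \eqref{mpow}.\qed

\subsection{Proof of Theorem \ref{three}}
Now $a=0$ and $\Sigma=\mathbb Z$. Put $d\omega=|y|^2|V|\,dy$ and
\[
\varepsilon(r)=r^{-1/2}+\int\min(1,|y|/r)^{1/2}d\omega(y).
\]
This function decreases, and the moment condition gives $\int_1^\infty\varepsilon(r)\,dr/r<\infty$. Consequently $\varepsilon(r)\log r\to0$. The following lemma is an asymptotic integration result of Levinson type.

\begin{lemma}\label{lev}
Let $n\in\{0,-1,-2\}$ and $\phi\in\N_{n+1/2}$. As $r\to\infty$,
\[
r^{-n}\phi=p(r)+Y(\theta)+o(1),\qquad rp'(r)=q+o(1).
\]
Here $q$ is a constant, $p=0$ if $n<0$, and $Y$ is a combination of the $e^{il\theta}$ with $0\ne|l|\in\{-n,2-n\}$. If $q=0$, both errors are $O(\varepsilon(r))$, so that $p(\infty)$ exists. If moreover $p(\infty)=0$ and $Y=0$, then $\phi\in\N_{n-1/2}$.
\end{lemma}

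\begin{proof}
Subtract from $G(x-y)$ its Taylor polynomial of degree $1-n$ at $y=0$, and also subtract $G(y)$ if $n=0$. The resulting kernel $G_n$ is homogeneous of degree $2$, and $\Delta_x^2G_n=\delta_y$ for $x\ne0$. By Taylor's formula, with $r=|x|$,
\[
\frac{G_n(x,y)}{r^n|y|^{2-n}}=\mathbf 1_{|y|<r}\Bigl(Y_y(\theta)+\frac{\delta_{n0}}{8\pi}\Bigl(1+\log\frac r{|y|}\Bigr)\Bigr)+O\Bigl(\min\Bigl(\frac r{|y|},\frac{|y|}r\Bigr)^{1/2}\Bigr),
\]
where $Y_y$ is uniformly bounded and of the stated form. For $r>r_0$ we have
\[
\phi=h-\int_{|y|>r_0}G_n(\cdot,y)V(y)\phi(y)\,dy ,
\]
where $h$ is biharmonic and $O(r^{n+1/2})$. Thus $r^{-n}h=Y_0(\theta)+\delta_{n0}(c_0+c_1\log r)+O(1/r)$.

For large $r_0$ the integral operator is a contraction both on $r^{n+1/2}L^\infty$ and on $r^n\log r\,L^\infty$. Hence $f=r^{-n}\phi$ is $O(\log r)$. Inserting the expansion of $G_n$ gives the two asserted formulas, with errors bounded by a constant times
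\[
\varepsilon_f(r)=r^{-1/2}+\int_{|y|>r_0}\min(1,|y|/r)^{1/2}|f|\,d\omega=o(1).
\]

If $q=0$, integration of $p'$ gives
\[
|f(x)|\lesssim1+\int_{|y|>r_0}\min(\log|y|,\log r)|f|\,d\omega .
\]
For large $r_1$, the part $|y|>r_1$ of this positive operator has small norm on both $L^\infty$ and $\log r\,L^\infty$. The remaining part contributes a constant. Iterating the inequality shows that $f$ is bounded, and so $\varepsilon_f\lesssim\varepsilon$.

If also $p(\infty)=0$ and $Y=0$, integration from infinity gives
\[
|f(x)|\lesssim r^{-1/2}+\int_{|y|>r_0}\bigl(\min(1,|y|/r)^{1/2}+\log_+(|y|/r)\bigr)|f|\,d\omega .
\]
The same iteration, now on $L^\infty$ and $r^{-1/2}L^\infty$, gives $f=O(r^{-1/2})$.
\end{proof}

In particular, $\E:=\N\cap L^2=\N_{-3/2}$.

\emph{Step 1: a basis modulo $\N_{-1/2}$.} Choose real bounded elements of $\N$ whose limits $p(\infty)+Y$ form a basis of the space of all such limits. If $\N$ contains an unbounded function, take a real $\phi_*\in\N$ with $q=1$, and append one more element as follows.
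\begin{itemize}
\item If no element of $\N$ tends to $1$, append $\phi_*/\log R$.
\item If some real $\phi_\circ\in\N$ tends to $1$, which is case (a), append $\phi_*-c_R\phi_\circ$, where $c_R=p_*(R)/p_\circ(R)\sim\log R$.
\end{itemize}
Call the resulting functions $\phi_{i,R}$. They form a basis of $\N$ modulo $\N_{-1/2}$, and
\begin{equation}\label{basis}
\phi_{i,R}(Rx)\to h_i(x),\qquad|\phi_{i,R}(Rx)|\lesssim(1+|\log|x||)^2,\qquad0<|x|<1 .
\end{equation}
The limit of the appended element is $1$ in the first case and $\log|x|+Y_*$ in the second. To check \eqref{basis} in the second case, use that for $2\le r\le R$
\[
|\phi_\circ-p_\circ(R)|\lesssim\varepsilon(r)\Bigl(1+\log\frac Rr\Bigr),\qquad\log R\lesssim\log r\,\Bigl(1+\log\frac Rr\Bigr).
\]
The $h_i$ are even and linearly independent. Their span $L$ contains $1$ whenever it contains an unbounded function.

For $e\in\E$ and $\phi\in\N\cap L^\infty$, Lemma \ref{lev} and integration over circles give
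\begin{equation}\label{pair}
\int_{B_R}\phi e=\log R\int_0^{2\pi}Y_\phi Y_e\,d\theta+O(1),\qquad\int_{B_R}\phi_*e=O(\log R).
\end{equation}

\emph{Step 2: the projection.} Write $\Pi_R=\Pi^e+\Pi^d+\Pi^0$, where $\Pi^e$ projects onto $\E$ and $\Pi^e+\Pi^d$ projects onto $\N_{-1/2}$. Let $\varphi_j$ be a real basis of the elements of $\N_{-1/2}$ orthogonal to $\E$. We normalize it so that the angular profiles, which are odd, are orthonormal. Then
\[
\int_{B_R}\varphi_j\varphi_l=(\delta_{jl}+o(1))\log R,\qquad\int_{B_R}\varphi_je=O(1/R)\quad(e\in\E).
\]

After rescaling to $B_1$, the unit vectors of $\N_{-1/2}$ tend weakly to zero. Hence the rescaled $\Pi_R$ converges strongly to the projection onto $L$. If $\log|x|+c$ is a limit of elements of $\N^{R_n}$, it therefore lies in $L$, and then so does $1$. Thus $H$ is not exceptional.

The functions $\widetilde\phi_{i,R}=\Pi^0\phi_{i,R}$, once rescaled, still converge to $h_i$ in $L^2(B_1)$. It follows that, uniformly for $x\in B_R$ and large $R$,
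\begin{gather*}
\|\Pi^e(x,\cdot)\|_{L^1(\A_R)}\lesssim1,\qquad\|\Pi^0(x,\cdot)\|_{L^1(\A_R)}\sim\max_i|\widetilde\phi_{i,R}(x)|,\\
\|\Pi^d(x,\cdot)\|_{L^1(\A_R)}\sim\frac R{\log R}\max_j|\varphi_j(x)+O(1/R)| .
\end{gather*}

\emph{Step 3: the three cases.} By \eqref{pair}, both $\phi_{i,R}$ and $\Pi^e\phi_{i,R}$ are $O(\log R)$ on $B_R$. By \eqref{basis} and parity, $\int_{B_R}\phi_{i,R}\varphi_j=o(R)$, so $\Pi^d\phi_{i,R}=o(R/\log R)$.

If there is a $d$-wave resonance, then $m(R,x)\lesssim R/\log R$ for large $R$. The reverse inequality holds at any fixed $x$ with $\varphi_1(x)\ne0$. Summing the series in $J_\alpha$ gives (i).

If there is none, then
\[
m(R,x)\sim1+\max_i|\phi_{i,R}(x)-\Pi^e\phi_{i,R}(x)|\lesssim\log R,\qquad|x|<R/2 .
\]
In case (a), the appended function has size $\gtrsim\log R$ modulo $\E$ on a fixed disc. In case (b), \eqref{pair} shows that $\Pi^e\phi_{i,R}$ has size $\gtrsim\log R$ on a fixed disc for one of the bounded basis elements. In both cases $\sup_xm(R,x)\sim\log R$, which gives (ii). If neither holds, all the $\phi_{i,R}$ and $\Pi^e\phi_{i,R}$ are bounded on $B_R$, which gives (iii).\qed

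\section{Examples}

We prove Theorem \ref{ex}. Apply Lemma \ref{fred} to $\Delta^2$ with $\sigma=\pm\frac12$ and absorb the potential. This yields $\epsilon_0>0$ such that
\begin{equation}\label{small}
|V|\le\epsilon_0\jp x^{-4}\quad\Longrightarrow\quad\dim\N_{1/2}\le1\ \text{ and }\ \N_{-1/2}=\{0\}.
\end{equation}

\subsection{Proof of (i) and (ii)}
Put $V=-\Delta^2\phi/\phi$, where, respectively,
\[
\phi=(1+|x|^2)^{-\kappa/2}\qquad\text{or}\qquad\phi=\bigl(M+\log(1+|x|^2)\bigr)^{-\beta}.
\]
Direct differentiation gives the stated behavior of $V$; in the second case one uses $\Delta^2\log(1+|x|^2)=O(|x|^{-6})$. For small $\kappa$, respectively large $M$, \eqref{small} applies, and so $\N=\C\phi$.

The normalized dilates of $\phi$ converge to $|x|^{-\kappa}$, respectively to $1$. Hence $H$ is not exceptional. Moreover $m(R,x)\sim\phi(x)/\phi(R)$ for $R\ge1$ and $|x|<R/2$. Theorem \ref{main} gives $D_\alpha(T)\sim\phi(T^{1/4})^{-2}$ in the stated ranges of $\alpha$.\qed

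\subsection{Proof of (iii)}
We construct $V$ by successive modifications, starting from $V=0$ and $\phi=1$. At each stage $V$ is radial and belongs to $C_c^\infty(\R^2\setminus\{0\})$, and there is a real radial solution of $H\phi=0$ that equals $c_0+c_1\log r\not\equiv0$ for large $r$.

\emph{Step 1: a quasimode.} Let $\gamma_E$ be Euler's constant, and put
\[
h_0=-\log(\lambda r/2)-\gamma_E,\qquad h_2=\tfrac14\lambda^2r^2(h_0+1).
\]
Then $K_0(\lambda r)=h_0+h_2+O((\lambda r)^4|\log\lambda r|)$ for small $\lambda r$.

Choose $\rho$ large and then $\lambda$ small. On $\rho\le r\le2\rho$, use a fixed cutoff to change $\phi$ into the multiple of $h_0$ that agrees with it at $r=\rho$, and put $V=-\Delta^2\phi/\phi$ there. Then $r^4V$ is as small as we wish on this annulus. Normalize $\phi$ so that $\phi=h_0$ for $r\ge2\rho$.

The smooth radial solutions of $H\psi=0$ form a two-dimensional space. Green's formula with $\phi$ shows that, for $r\ge2\rho$, they lie in the span of $1$, $\log r$ and $h_2$. As $\lambda\to0$ the potential converges, and by \eqref{small} the limiting operator has a smooth radial solution growing at least quadratically. By continuous dependence, for small $\lambda$ there is therefore a solution $\psi$ with $\psi=O(\lambda^2|\log\lambda|)$ on $B_{2\rho}$ and
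\[
\psi=h_2+c+c'\log r\quad(r\ge2\rho),\qquad c,c'=O(\lambda^2|\log\lambda|).
\]
Set
\[
u=K_0(\lambda r)+\chi(\lambda x)(\phi-h_0+\psi-h_2).
\]
This function lies in the domain of $H$, and
\[
(H-\lambda^4)u=V\bigl(K_0(\lambda r)-h_0-h_2\bigr)-\lambda^4\bigl(u-K_0(\lambda r)\bigr)+[\Delta^2,\chi(\lambda\,\cdot)](\psi-h_2).
\]
The right side is $O(\lambda^4|\log\lambda|)$ in $L^2$. For small $\lambda$ we thus have, with absolute constants,
\begin{equation}\label{quasi}
\|u\|_{L^2}\sim\lambda^{-1},\qquad\|u\|_{L^1}\sim\lambda^{-2},\qquad\|(H-\lambda^4)u\|_{L^2}<\lambda^{19/4}\|u\|_{L^2}.
\end{equation}

\emph{Step 2: removal of eigenvalues.} We now arrange that $H$ has no radial eigenfunction with eigenvalue in $I=[\lambda^4/2,2\lambda^4]$. There are at most finitely many such eigenvalues $E$, and each has an eigenfunction $v$ equal to $K_0(E^{1/4}r)$ for large $r$.

Green's formula with $v$ shows that the smooth radial solutions at energy $E$ have no exponentially growing part. Among them choose a real $w\ne0$ with $\int vw=0$. For large $r$, the function $vw/\phi$ decays exponentially and is not identically zero, so it is not biharmonic. Hence there is a real radial $\zeta\in C_c^\infty$, supported where $V=0$ and $\phi\ne0$, such that $\int(vw/\phi)\Delta^2\zeta\ne0$ for each of these eigenvalues.

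Replace $\phi$ by $\phi+\delta\zeta$, and $V$ by $V^\delta=V-\delta\Delta^2\zeta/(\phi+\delta\zeta)$. Suppose that radial eigenvalues $E_\delta\in I$ persist along a sequence of nonzero $\delta\to0$. The eigenfunctions $v_\delta$, normalized as above, converge along a subsequence to some $v$, with uniform exponential decay. For $f=v$ and for $f=w$ we have
\[
\int(V^\delta-V)v_\delta f=(E_\delta-E)\int v_\delta f .
\]
The choice $f=v$ gives $E_\delta-E=O(\delta)$. The choice $f=w$ then gives $\int(vw/\phi)\Delta^2\zeta=0$, a contradiction. So every small $\delta\ne0$ removes the eigenvalues and preserves \eqref{quasi}.

\emph{Step 3: iteration.} Condition \eqref{quasi} is stable under perturbations of $V$ that are small in $L^\infty$. The invertibility of $1+\RR_0(k)V$ on radial functions in $X_0$, for $k^4\in I$, is stable under perturbations that are small in $L^1$. We may therefore repeat Steps 1 and 2 farther and farther out, with $\lambda=\lambda_j\to0$, without losing either property at earlier stages. The resulting $V$ is smooth and radial, is $o(|x|^{-4})$, and satisfies the hypothesis of \eqref{small}. So $\kappa=0$, and $J_0(T)=T^{o(1)}$ by \eqref{mpow}.

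Let $u_j$ be the quasimodes and $t_j=\lambda_j^{-9/2}$. By \eqref{quasi} and the absence of radial eigenvalues near $\lambda_j^4$,
\[
\|(1-\Pac)u_j\|_{L^2}+\|e^{-it_jH}u_j-e^{-it_j\lambda_j^4}u_j\|_{L^2}=o(1)\|u_j\|_{L^2}.
\]
Therefore
\[
\|U_0(t_j)\|_{L^1\to L^\infty}\gtrsim\|u_j\|_{L^2}^2\|u_j\|_{L^1}^{-2}\sim\lambda_j^2=t_j^{-4/9}.
\]
This completes the proof of Theorem \ref{ex}.\qed

\end{document}
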